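\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\begin{document}
\title[Discretization of continuous frames]
{A short proof of the discretization theorem for continuous frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Freeman and Speegle
which characterizes the continuous frames that have a frame among their
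samplings. The idea is to round finitely many weights to integers without
increasing a linear cost, and then to take a pointwise limit. The required
estimate of Kadison--Singer type is proved in full, using calculus and linear
algebra. The argument also gives nearly tight frames with explicit bounds.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a nonzero separable Hilbert space, real or complex.

\begin{defn}
A family $(u_j)_{j\in J}$ in $H$ is a {\em frame} with {\em bounds}
$0<A\le B<\infty$ when
\[
A\|f\|^2\le\sum_{j\in J}|\la f,u_j\ra|^2\le B\|f\|^2\qquad(f\in H).
\]
\end{defn}

Each vector in this sum has weight one. Letting a measure supply the weights
leads to the following notion of Ali, Antoine, and Gazeau \cite{AAG1}.

\begin{defn}
Let $\mu$ be a positive $\sigma$-finite measure on $(X,\Sigma)$. A measurable
map $\Psi:X\to H$ is a {\em continuous frame} with {\em bounds}
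$0<A\le B<\infty$ when
\[
A\|f\|^2\le\int_X|\la f,\Psi(t)\ra|^2\,d\mu(t)\le B\|f\|^2\qquad(f\in H).
\]
If only the right-hand inequality is assumed, $\Psi$ is {\em Bessel} with
bound $B$. For both kinds of frames, {\em tight} means $A=B$ and
{\em Parseval} means $A=B=1$.
\end{defn}

A {\em sampling} of $\Psi$ is a family $(\Psi(t_j))_{j\in J}$, where the
points $t_j\in X$ may repeat. The question of which continuous frames have a
sampling that is a frame comes from the book \cite{AAG2} on coherent states.
Fornasier and Rauhut \cite{FR} answered it under localization hypotheses, and
Nitzan, Olevskii, and Ulanovskii \cite{NOU} treated exponentials on sets of
finite measure. The complete answer is due to Freeman and Speegle
\cite[Theorem 1.3]{FS}.

\begin{thm}\label{T:main}
Suppose that $\Sigma$ is a $\sigma$-algebra on $X$ containing the singletons
and that $\Psi:X\to H$ is measurable. The following are equivalent.
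\begin{enumerate}
\item[(i)] Some sampling of $\Psi$ is a frame of $H$.
\item[(ii)] For some positive $\sigma$-finite measure $\nu$ on $\Sigma$, the
map $\Psi$ is a continuous frame and is bounded outside a $\nu$-null set.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. We obtain Theorem \ref{T:main} from
the next estimate, which needs no lower frame bound and no hypothesis on
singletons. In particular, it shows that a bounded continuous frame on any
$\sigma$-finite measure space has a sampling which is a frame.

\begin{thm}\label{T:quant}
Let $R\ge10^4$. If $\Psi:X\to H$ is Bessel with bound $R$ and
$\|\Psi(t)\|\le1$ for all $t$, then there is a countable family
$(t_j)_{j\in J}$ in $X$ with
\[
\Big|\sum_{j\in J}|\la f,\Psi(t_j)\ra|^2
-\int_X|\la f,\Psi(t)\ra|^2\,d\mu(t)\Big|\le100\sqrt R\,\|f\|^2
\qquad(f\in H).
\]
\end{thm}

For a continuous Parseval frame we may multiply $\mu$ by $R=10^4\vp^{-2}$,
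with the following result. The case $\vp=1/2$ is the uniform sampling theorem
of \cite{FS}, and the existence of nearly tight samplings is due to Bownik
\cite{Bo2}.

\begin{cor}\label{C:tight}
For $0<\vp<1$, a continuous Parseval frame with values in the unit ball has a
sampling which is a frame with bounds $(1\pm\vp)10^4\vp^{-2}$.
\end{cor}

The proof in \cite{FS}, of which \cite{Bo1} gives an exposition, starts from
the solution of the Kadison--Singer problem by Marcus, Spielman, and
Srivastava \cite{MSS}. It cuts $H$ into finite dimensional orthogonal pieces,
samples frames for overlapping blocks of pieces, and estimates the interaction
of the blocks. The simplest earlier proof that we know of is Bownik's
\cite{Bo2}. It extends the theorem of \cite{MSS} to block diagonal matrices by
means of mixed characteristic polynomials, deduces an iterated selector
theorem, and uses the selectors to sample scalable frames. That approach also
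produces uniformly discrete sampling sets, which we do not consider.

We use neither selectors nor a decomposition of $H$. After replacing $\mu$ by
weights $w_i$ on a sequence of vectors, we round $w_1,\dots,w_n$ to integers
and let $n\to\infty$. The only obstacle is that mass can escape. For instance,
let $H=\R$, let all the vectors equal $1$, and let $\sum w_i=R\in\N$. Then the
indicator of $\{n-R+1,\dots,n\}$ is an excellent rounding for large $n$, but
its pointwise limit is zero. We observe that a single inequality
$\sum c_ik_i\le\sum c_iw_i$ for the rounded weights $k_i$ prevents escape in
all directions of $H$ at once, provided the costs $c_i$ are chosen suitably.
This inequality is easy to arrange. Each rounding step is a choice of signs,
and reversing all the signs reverses the change in cost while leaving the norm
of the error unchanged.

This passage to infinite sums is the main simplification, and the two finite
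ingredients have the following history. Rounding one binary digit at a time is
a classical device of discrepancy theory \cite{LSV}, and a global reversal of
signs is also familiar there; see \cite{RR}. For frames, repeated halving
appears in \cite{NOU,FS,Bo2} and the rounding of weights in \cite{AW,KLS}.
The signs are supplied by Theorem \ref{T:sign}, a form of Weaver's conjecture
\cite{W} which Kyng, Luh, and Song \cite{KLS} proved with a better constant.
We prove it here so that no difficulty is left to a citation. Our argument is
an adaptation of the recent algorithmic proofs. The matrix $U$ in Section
\ref{S:part} and the move to an endpoint come from Ezeunala and Jiang
\cite{EJ}; see also Kathuria \cite{K} and Song and Yue \cite{SY}. The use of
traces and of the weight $\sqrt{1-x^2}$ in $U$ is as in Jadbabaie, Saberi, and
Sra \cite{JSS}. The closest proof is the one communicated by Bansal \cite{Ba},
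which contains the same use of two variables for each constraint, the same
Cauchy--Schwarz estimate, and the comparison of a trace with a dimension.
Since only existence is needed, we replace the walks in these papers by the
second derivative test along straight lines through one minimizer.

Section \ref{S:app} records some consequences. The proof occupies the
remaining sections: the signs are found in Section \ref{S:part}, the rounding
and the costs are constructed in Section \ref{S:lem}, and the limit is taken
in Section \ref{S:disc}.

\section{Applications}\label{S:app}

The following applications are those considered in \cite{FS}, here with
explicit bounds. They are not used later.

\subsection{Scalable frames}
Freeman and Speegle showed in finite dimensions that the scalars which make a
frame Parseval can be quantized. Theorem \ref{T:quant} gives a rate and
applies in any separable space.

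\begin{cor}
Let $(u_i)_{i\in I}$ be a countable family of unit vectors such that
$(d_iu_i)_{i\in I}$ is a Parseval frame for some scalars $d_i$, and let
$N>100$. There are integers $m_i\ge0$ for which
$(N^{-1}\sqrt{m_i}\,u_i)_{i\in I}$ is a frame with bounds $1\pm100/N$.
\end{cor}

\begin{proof}
Give $i$ the mass $N^2|d_i|^2$, apply Theorem \ref{T:quant} with $R=N^2$, and
let $m_i$ count the occurrences of $i$ in the sampling. The upper bound forces
$m_i<\infty$.
\end{proof}

\subsection{Gabor frames}
If $g\in L^2(\R)$ has norm one, then $(a,b)\mapsto e^{2\pi ib\,\cdot}g(\cdot-a)$
is a continuous Parseval frame for Lebesgue measure on $\R^2$. By Corollary
\ref{C:tight}, every nonzero window therefore generates irregular Gabor frames
whose ratio of bounds is as close to $1$ as we wish.

\subsection{Frames of exponentials}
Let $S\subseteq\R$ have finite positive measure. By Plancherel's theorem, the
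unit vectors $|S|^{-1/2}e^{2\pi i\lambda\,\cdot}$ form a continuous Parseval
frame of $L^2(S)$ for the measure $|S|\,d\lambda$. Corollary \ref{C:tight}
yields a frame of exponentials. No frequency can occur more often than the
upper frame bound allows, so deleting repetitions leaves a frame. This
recovers the theorem of \cite{NOU}.

\section{Frame partitions}\label{S:part}

We write $u\otimes u$ for the operator $f\mapsto\la f,u\ra u$, and we identify
a scalar with the corresponding multiple of the identity. The next theorem
splits a finite family into two parts with nearly the same frame operator.
Within its proof, the symbol $\blacksquare$ closes the proof of a claim.

\begin{thm}\label{T:sign}
Let $R>0$ and let $u_1,\dots,u_m$ lie in the unit ball of $H$, with
$\sum u_i\otimes u_i\le R$. Then there are signs $\vp_i\in\{-1,1\}$ such that
$\|\sum\vp_i\,u_i\otimes u_i\|\le22\sqrt R$.
\end{thm}

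\begin{proof}
We may assume that $H$ is finite dimensional and that no $u_i$ is zero. On
$H\oplus H$ put
\[
A_i=(u_i\otimes u_i)\oplus(u_i\otimes u_i),\qquad
B_i=(u_i\otimes u_i)\oplus(-u_i\otimes u_i).
\]
Thus $\pm B_i\le A_i$, $\tr A_i\le2$, and $\sum A_i\le R$. We need signs with
$\sum\vp_iB_i\le\kappa:=22\sqrt R$. For positive operators $W,Y$ and
$E\in\{A_i,B_i\}$ we have
\begin{equation}\label{E:trace}
\tr(WEYE)\le\tr(A_iW)\tr(A_iY).
\end{equation}
Indeed, by linearity it is enough to take $W=v\otimes v$ and $Y=z\otimes z$.
The inequality then reads $|\la Ez,v\ra|^2\le\la A_iv,v\ra\la A_iz,z\ra$, which
is Cauchy--Schwarz for a sum of two terms.

For $x\in[-1,1]^m$ and a positive definite operator $Y$ on $H\oplus H$, define
\begin{gather*}
s_i=\sqrt{1-x_i^2},\qquad p_i=\tr(A_iY),\qquad r_i=60s_ip_i,\\
U=Y^{-1}+\sum_i(x_iB_i+r_iA_i).
\end{gather*}
Let $\Omega$ be the set of pairs $(x,Y)$ for which $\kappa-U$ is positive
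definite. It contains $(0,(11\sqrt R)^{-1})$, since at that point
$U\le(11+\frac{120}{11})\sqrt R<\kappa$. On $\Omega$ consider
\[
F(x,Y)=\tr Y+\tr(\kappa-U)^{-1}.
\]
Where $F\le c$, we have $Y\le c$, $U\le\kappa-1/c$, and
$Y^{-1}\le U+R\le\kappa+R$. The sublevel sets of $F$ are therefore compact, and
we may fix a minimizer $(x,Y)$. As $\sum x_iB_i\le U\le\kappa$, it suffices to
prove that
\[
J=\{i:|x_i|<1\}
\]
is empty. Suppose that it is not. Set $W=(\kappa-U)^{-2}$ and
$q_i=\tr(A_iW)>0$, so that the derivative of $\tr(\kappa-U)^{-1}$ in a
direction $U'$ is $\tr(WU')$. From now on all sums run over $J$; note that
$r_i=0$ for $i\notin J$.

\begin{claim}\label{C:end}
For $i\in J$ we have $r_i\le s_i^2$.
\end{claim}

\begin{claimproof}
Otherwise $r_i>1-|x_i|$. Moving $x_i$ to a nearest endpoint of $[-1,1]$ changes
$U$ by
\[
\pm(1-|x_i|)B_i-r_iA_i\le(1-|x_i|-r_i)A_i,
\]
and the right side is a nonzero negative semidefinite operator. The new point
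is in $\Omega$ and has a smaller value of $F$, which is impossible.
\end{claimproof}

For $(h,g)\in\R^J\times\R^J$ define
\[
D=\sum(h_iB_i+g_iA_i),\qquad a_i=\frac{h_i}{s_i^2},\qquad
b_i=\frac{\tr(A_iYDY)}{p_i}.
\]
The numbers $a_i$ and $b_i$ are real and depend linearly on $(h,g)$. We will
compare the quadratic forms
\[
Q(h,g)=\tr(WDYD),\qquad N(h,g)=\sum p_iq_i(h_i^2+g_i^2).
\]
The first is positive semidefinite and the second is positive definite.

\begin{claim}\label{C:first}
For all $(h,g)$ we have $\sum q_ir_ib_i^2\le Q$.
\end{claim}

\begin{claimproof}
Let $Z=YDYDY\ge0$. The derivative of $F$ in the direction $(0,Z)$ vanishes,
that is,
\[
0=\tr Z-Q+60\sum s_iq_i\tr(A_iZ).
\]
Cauchy--Schwarz for the Hilbert--Schmidt inner product of $A_i^{1/2}Y^{1/2}$
and $A_i^{1/2}YDY^{1/2}$ gives $(p_ib_i)^2\le p_i\tr(A_iZ)$. Hence
$\sum q_ir_ib_i^2\le60\sum s_iq_i\tr(A_iZ)\le Q$.
\end{claimproof}

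Let $V\subseteq\R^J\times\R^J$ be the space of solutions of the $|J|$ linear
equations
\begin{equation}\label{E:V}
g_i=r_i(b_i-x_ia_i)\qquad(i\in J).
\end{equation}
Then $\dim V\ge|J|$.

\begin{claim}\label{C:second}
For $(h,g)\in V$ we have $\sum q_ir_ia_i^2\le8Q$.
\end{claim}

\begin{claimproof}
Extend $h$ by zero outside $J$, and differentiate along the line
$(x+\tau h,Y+\tau YDY)$ at $\tau=0$. For $i\in J$ we have $s_i'=-s_ix_ia_i$,
$s_i''=-s_ia_i^2$, $p_i'=p_ib_i$, and $p_i''=0$. Therefore
\[
r_i'=r_i(b_i-x_ia_i)=g_i,\qquad r_i''=-r_i(a_i^2+2x_ia_ib_i).
\]
Since $(Y+\tau YDY)^{-1}=Y^{-1}-\tau D+\tau^2DYD+O(\tau^3)$, it follows that
\[
U'=-D+\sum(h_iB_i+g_iA_i)=0,\qquad U''=2DYD+\sum r_i''A_i.
\]
Because $U'=0$ and $\tr Y$ is affine along the line, minimality gives
\[
0\le F''=\tr(WU'')=2Q-\sum q_ir_i(a_i^2+2x_ia_ib_i).
\]
Now use $a_i^2+2x_ia_ib_i\ge\frac12a_i^2-2b_i^2$ and Claim \ref{C:first}.
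\end{claimproof}

Let $(h,g)\in V$. Then $|h_i|=s_i^2|a_i|$, and $|g_i|\le s_i^2(|a_i|+|b_i|)$ by
\eqref{E:V} and Claim \ref{C:end}. As $p_is_i^4\le p_is_i=r_i/60$, Claims
\ref{C:first} and \ref{C:second} give
\[
N\le\frac1{60}\sum q_ir_i(3a_i^2+2b_i^2)\le\frac{26}{60}\,Q .
\]
Thus $Q>2N$ on $V\setminus\{0\}$. Compute the trace of $Q$ with respect to the
inner product defined by $N$. Extending an orthonormal basis of $V$ to the
whole space shows that this trace is greater than $2|J|$. On the other hand,
the $2|J|$ coordinate vectors are orthogonal for $N$, and each satisfies
$Q\le N$ by \eqref{E:trace}. So the trace is at most $2|J|$, a contradiction.
\end{proof}

\section{Lemmas}\label{S:lem}

The first lemma rounds finitely many weights without increasing a given cost.
The second chooses the cost.

\begin{lem}\label{L:round}
Let $R\ge10^4$, let $u_1,\dots,u_n$ lie in the unit ball of $H$, and let
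$w_1,\dots,w_n\ge0$ be dyadic rationals with $\sum w_i\,u_i\otimes u_i\le R$.
For any real numbers $c_1,\dots,c_n$ there are integers $0\le k_i\le w_i+1$
such that
\[
\Big\|\sum(k_i-w_i)\,u_i\otimes u_i\Big\|\le80\sqrt R
\qquad\text{and}\qquad\sum c_ik_i\le\sum c_iw_i .
\]
\end{lem}

\begin{proof}
Choose $L\in\N$ so that every $2^Lw_i$ is an integer, and put $w_i^{(L)}=w_i$.
For $l=L-1,\dots,0$ we construct nonnegative multiples $w_i^{(l)}$ of $2^{-l}$.
Writing $S_l=\sum w_i^{(l)}u_i\otimes u_i$, we require for $1\le l\le L$ that
\begin{equation}\label{E:step}
\begin{gathered}
|w_i^{(l-1)}-w_i^{(l)}|\le2^{-l},\qquad
\sum c_iw_i^{(l-1)}\le\sum c_iw_i^{(l)},\\
\|S_{l-1}-S_l\|\le32\cdot2^{-l/2}\sqrt R .
\end{gathered}
\end{equation}
Since $32\sum_{l\ge1}2^{-l/2}<80$, the integers $k_i=w_i^{(0)}$ will then be as
desired.

Suppose that the construction has reached a level $l\ge1$. The steps already
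taken give $\|S_l-S_L\|\le80\sqrt R\le R$, so $S_l\le2R$. Let $O$ be the set of
$i$ for which $2^lw_i^{(l)}$ is odd. For these indices $w_i^{(l)}\ge2^{-l}$, and
hence $\sum_{i\in O}u_i\otimes u_i\le2^{l+1}R$. Theorem \ref{T:sign} provides
signs with
\[
\Big\|\sum_{i\in O}\vp_i\,u_i\otimes u_i\Big\|
\le22\sqrt{2^{l+1}R}\le32\cdot2^{l/2}\sqrt R .
\]
After reversing all of them if necessary, we also have
$\sum_{i\in O}\vp_ic_i\le0$. Put $w_i^{(l-1)}=w_i^{(l)}+2^{-l}\vp_i$ for
$i\in O$, and leave the other weights unchanged. The new weights are
nonnegative multiples of $2^{-(l-1)}$ and satisfy \eqref{E:step}.
\end{proof}

\begin{lem}\label{L:cost}
Let $(u_i)$ and $(f_j)$ be sequences in $H$, and let $w_i\ge0$ satisfy
$\sum_iw_i|\la f_j,u_i\ra|^2<\infty$ for each $j$. There are numbers $c_i\ge0$
and $n_j\in\N$ such that $\sum_ic_iw_i\le1$ and
$|\la f_j,u_i\ra|^2\le c_i$ whenever $i>n_j$.
\end{lem}

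\begin{proof}
Choose $n_j\ge j$ with $\sum_{i>n_j}w_i|\la f_j,u_i\ra|^2\le2^{-j}$, and let
$c_i$ be the finite sum $\sum_{j:\,n_j<i}|\la f_j,u_i\ra|^2$. Changing the order
of summation gives $\sum_ic_iw_i\le\sum_j2^{-j}=1$.
\end{proof}

\section{Discretization of continuous frames}\label{S:disc}

We begin, as in \cite{FS}, by replacing the integral with a weighted sum.

\begin{lem}\label{L:count}
Let $X\ne\emptyset$ and let $\Psi:X\to H$ be Bessel with values in the unit
ball. There are points $t_i\in X$ and dyadic rationals $w_i\ge0$, $i\in\N$,
such that
\[
\Big|\sum_iw_i|\la f,\Psi(t_i)\ra|^2-\int_X|\la f,\Psi(t)\ra|^2\,d\mu(t)\Big|
\le1\qquad(\|f\|=1).
\]
\end{lem}

\begin{proof}
Partition $X$ into measurable sets $E_1,E_2,\dots$ of finite measure. Since $H$
is separable, $E_n$ splits into countably many measurable sets whose images
under $\Psi$ have diameter at most $2^{-n-2}/(1+\mu(E_n))$. List all the
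nonempty pieces as $X_1,X_2,\dots$ and pick $t_i\in X_i$. Then
\[
\sum_i\int_{X_i}\|\Psi(t)-\Psi(t_i)\|\,d\mu(t)\le\tfrac14 .
\]
Choose dyadic $w_i\ge0$ with $|w_i-\mu(X_i)|\le2^{-i-1}$. If the list is
finite, complete it with arbitrary points of weight zero. For $u,v,f$ in the
unit ball, $\big||\la f,u\ra|^2-|\la f,v\ra|^2\big|\le2\|u-v\|$. The total error
is therefore at most $2\cdot\frac14+\sum_i2^{-i-1}\le1$.
\end{proof}

Next we round infinitely many weights. This takes the place of the sampling
theorems for scalable frames in \cite{FS} and \cite{Bo2}.

\begin{thm}\label{T:inf}
Let $R\ge10^4$, let $(u_i)_{i\in\N}$ lie in the unit ball of $H$, and let
$w_i\ge0$ be dyadic rationals such that
$\omega(f):=\sum_iw_i|\la f,u_i\ra|^2\le R\|f\|^2$ for all $f\in H$. There are
integers $k_i\ge0$ with
\[
\Big|\sum_ik_i|\la f,u_i\ra|^2-\omega(f)\Big|\le80\sqrt R+1\qquad(\|f\|=1).
\]
\end{thm}

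\begin{proof}
Let $(f_j)$ be dense in the unit sphere, and take $c_i$ and $n_j$ from Lemma
\ref{L:cost}. For each $n$, Lemma \ref{L:round} applied to the first $n$
vectors gives integers $0\le k_i^{(n)}\le w_i+1$ with
$\sum_{i\le n}c_ik_i^{(n)}\le1$ and
\begin{equation}\label{E:finite}
\Big|\sum_{i\le n}(k_i^{(n)}-w_i)|\la f,u_i\ra|^2\Big|\le80\sqrt R
\qquad(\|f\|=1).
\end{equation}
By a diagonal argument there is a subsequence of the $n$ along which, for every
$i$, the integer $k_i^{(n)}$ is eventually equal to some $k_i$. Put
$\sigma(f)=\sum_ik_i|\la f,u_i\ra|^2$.

Each partial sum of $\sigma(f)$ is a partial sum of
$\sum_{i\le n}k_i^{(n)}|\la f,u_i\ra|^2$ for some $n$. Thus \eqref{E:finite}
gives $\sigma(f)\le\omega(f)+80\sqrt R$ for all unit vectors $f$. In
particular, $\sigma$ is a bounded quadratic form.

For the lower estimate fix $j$, and let $n>n_j$ be so far out in the
subsequence that $k_i^{(n)}=k_i$ for all $i\le n_j$. By the choice of the
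costs and \eqref{E:finite},
\begin{align*}
\sigma(f_j)\ge\sum_{i\le n_j}k_i^{(n)}|\la f_j,u_i\ra|^2
&\ge\sum_{i\le n}k_i^{(n)}|\la f_j,u_i\ra|^2-\sum_{n_j<i\le n}c_ik_i^{(n)}\\
&\ge\sum_{i\le n}w_i|\la f_j,u_i\ra|^2-80\sqrt R-1 .
\end{align*}
Letting $n\to\infty$ gives $\sigma(f_j)\ge\omega(f_j)-80\sqrt R-1$. Since
$\sigma$ and $\omega$ are continuous, this holds on the whole unit sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quant}]
We may assume $X\ne\emptyset$. Take $t_i$ and $w_i$ from Lemma \ref{L:count}.
Theorem \ref{T:inf} applies to $u_i=\Psi(t_i)$, with $R+1$ in place of $R$.
Sample the point $t_i$ exactly $k_i$ times. For a unit vector $f$, the sum over
this sampling differs from the integral by at most
$80\sqrt{R+1}+2\le100\sqrt R$.
\end{proof}

It remains to deduce the characterization, which we do by rescaling as in
\cite{FS}.

\begin{proof}[Proof of Theorem \ref{T:main}]
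Assume (ii), and let $A,B$ be frame bounds. After removing a null set from
$X$, we have $\|\Psi(t)\|\le C$ for all $t$ and some $C>0$. For $\lambda>0$, the
map $\Psi/C$ takes values in the unit ball and is a continuous frame with
bounds $\lambda A,\lambda B$ for the measure $\lambda C^2\nu$. Choose $\lambda$
so large that $\lambda B\ge10^4$ and $100\sqrt{\lambda B}<\lambda A$. Theorem
\ref{T:quant} gives points $t_j$ for which $(\Psi(t_j))_{j\in J}$ is a frame
with bounds
\[
C^2\big(\lambda A-100\sqrt{\lambda B}\big)\qquad\text{and}\qquad
C^2\big(\lambda B+100\sqrt{\lambda B}\big).
\]

Conversely, let $(\Psi(t_j))_{j\in J}$ be a frame with upper bound $B$, and
discard its zero vectors. Testing the upper bound on a countable orthonormal
basis shows that $J$ is countable. Testing it on $\Psi(t)$ shows that
$n\|\Psi(t)\|^2\le B$ whenever $t$ occurs at least $n$ times among the $t_j$.
Hence each point occurs finitely often, and $\|\Psi(t_j)\|\le\sqrt B$ for all
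$j$. Since singletons are measurable, $\nu=\sum_j\delta_{t_j}$ is a
$\sigma$-finite measure concentrated on the measurable set $\{t_j:j\in J\}$,
where $\Psi$ is bounded. Finally,
$\int|\la f,\Psi(t)\ra|^2\,d\nu(t)=\sum_j|\la f,\Psi(t_j)\ra|^2$ for all
$f\in H$, so (ii) holds.
\end{proof}

\end{document}
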